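\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\naturals}{\mathbb{N}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}

\title{Consistent Multiwinner Approval Rules as Divisor Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brill, Laslier, and Skowron showed that every divisor method of apportionment is induced by a Thiele rule, and hence by a multiwinner rule that is consistent under merging electorates. We prove a converse. Among apportionment methods satisfying basic regularity conditions, the divisor methods are the only ones that extend to a consistent multiwinner rule. The rule need not be anonymous, neutral, continuous, or based on scores. In particular, the largest remainder method has no consistent extension, and for each house size the D'Hondt method is the only regular method that has one and guarantees the Droop quota. We also consider consistent rules that need not induce any method. If such a rule respects lower quota and wastes no seats, then it sometimes gives $\lceil h/2\rceil-1$ of the $h$ seats to a party with an arbitrarily small share of the vote. For concordant rules this bound becomes $h-1$, which is optimal.
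\end{abstract}

\section{Introduction}

A country that elects its parliament from party lists needs an \emph{apportionment method}, which converts the vote totals of the parties into numbers of seats. Two kinds of methods dominate in practice: divisor methods, such as those of D'Hondt and Sainte-Lagu\"e, and methods that distribute seats by largest remainders \citep{BaYo82,Puke14}. Suppose that such a country decides to let its voters approve any candidates they like, regardless of party. It then needs a \emph{multiwinner rule}, and it may well insist that the new rule return the old seat numbers whenever all voters follow party lines.

\citet{BLS18} studied this relation between rules and methods. Their Theorem~1 shows that Thiele rules with positive non-increasing weights induce the divisor methods. They also showed that Proportional Approval Voting (PAV), which induces the D'Hondt method, is the only Thiele rule respecting lower quota, that no Thiele rule respects quota, and that Monroe's rule induces the largest remainder method.

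Thiele rules are \emph{consistent}: if some committees win in each of two disjoint electorates, then exactly these committees win when the electorates are merged. So every divisor method has a consistent extension. This paper asks which other methods have one. Consistency of the method itself does not settle the matter, since the largest remainder method is consistent as a function of the vote totals (see Section~\ref{sec:methods}). A multiwinner rule, however, is not told which candidates form a party, and it has to remain consistent when two electorates group the candidates differently.

Earlier characterizations combine consistency with several other axioms. \citet{LaSk21} consider rules that rank all committees, and show that a given divisor method has a unique anonymous, neutral, continuous, and consistent extension. For rules that select committees, \citet{DoLe24} prove that these four axioms and independence of losers characterize the Thiele rules. Without the additional axioms there are many more consistent rules. \citet{PaSc26} construct a non-neutral one, called HAVOC, that induces the D'Hondt method and runs in polynomial time, and they show that no neutral consistent rule can do so unless $\mathrm{P}=\mathrm{NP}$. They also prove that consistency alone excludes perfect representation and laminar proportionality. One might hope that giving up neutrality makes new apportionment methods available as well.

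We show that it does not. Our main result is that a regular apportionment method extends to a consistent rule \emph{if and only if} it is a divisor method (Theorem~\ref{thm:main}). Regularity is a condition on the method only, and it holds for the D'Hondt, Sainte-Lagu\"e, and largest remainder methods. Consistency is the only axiom imposed on the rule. An extension is required to follow the method whenever each party has nominated enough candidates to fill its seats. If it is tested only on lists of full length, as in the framework of \citet{BLS18}, the same conclusion holds for all rules that treat the members of a list alike or elect them in a fixed order (Theorem~\ref{thm:full}).

Our second result concerns quota, and does not assume that the rule induces a method at all. The D'Hondt method can give many seats to a tiny party if the other parties are tinier still. We prove that every consistent rule that respects lower quota and wastes no seats has this feature (Theorem~\ref{thm:quota}). Thus the failure of quota is not specific to Thiele rules, and its size is linear in the number of seats.

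Section~\ref{sec:setting} contains the definitions. Section~\ref{sec:main} characterizes the methods that have a consistent extension, Section~\ref{sec:quota} deals with overrepresentation, and Section~\ref{sec:conclusion} states what remains open.

\section{Apportionment Methods and Consistent Multiwinner Rules}
\label{sec:setting}

We write $[t]=\{1,\ldots,t\}$. The number of seats $h\ge2$ is fixed throughout, and no relation between different values of $h$ is assumed.

\subsection{Apportionment Methods}
\label{sec:methods}

A \emph{vote distribution} for $p$ parties is a nonzero vector $v\in\reals_{\ge0}^p$. We let $v_+=\sum_i v_i$ and call $q_i=hv_i/v_+$ the \emph{quota} of party $i$. A \emph{seat distribution} is a vector $x$ of $p$ nonnegative integers with sum $h$. An \emph{apportionment method} $M$ assigns a nonempty set $M(v)$ of seat distributions to each vote distribution, for any number of parties. It \emph{respects lower quota} if $x_i\ge\lfloor q_i\rfloor$ always holds, and \emph{upper quota} if $x_i\le\lceil q_i\rceil$ always holds.

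We use the description of divisor methods by inequalities \citep{BaYo82}.

\begin{definition}[Divisor method]
Let $0<d_1\le\cdots\le d_h$. The \emph{divisor method based on $d$} selects all seat distributions $x$ such that
\begin{equation}\label{eq:divisor}
\frac{v_i}{d_{x_i}}\ge\frac{v_j}{d_{x_j+1}}\qquad\text{for all $i\ne j$ with $x_i>0$.}
\end{equation}
It is \emph{strict} if $d_1<\cdots<d_h$.
\end{definition}

The D'Hondt method has $d_a=a$, and the Sainte-Lagu\"e method has $d_a=2a-1$.\footnote{Our $d_a$ is the $d(a-1)$ of \citet{BLS18}. As in their definition, methods with a zero divisor are not included.}

\begin{definition}[Largest remainder method]
The \emph{largest remainder method} rounds all quotas down and gives the leftover seats, one each, to the parties with the largest values of $q_i-\lfloor q_i\rfloor$.
\end{definition}

Equivalently, this method minimizes $\sum_i(x_i-q_i)^2$ \citep{BaYo82}, that is, it maximizes $\sum_i v_i\,(2hx_i-\sum_\ell x_\ell^2)$. This objective is linear in $v$. Therefore, a seat distribution that is selected for both $v$ and $v'$ is selected for $v+v'$.

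\begin{definition}[Regular method]
An apportionment method $M$ is \emph{regular} if it satisfies the following conditions.
\begin{enumerate}
\item[(R1)] Scaling the votes does not change the outcome, and permuting the parties permutes it.
\item[(R2)] For $x\in M(v)$, if $v_i>v_j$ then $x_i\ge x_j$, and if $v_i=0$ then $x_i=0$.
\item[(R3)] We have $x\in M(v)$ if and only if every neighborhood of $v$ contains a vote distribution $v'$ with $M(v')=\{x\}$.
\item[(R4)] If $x,x'\in M(v)$, then $|x_i-x'_i|\le1$ for all $i$.
\end{enumerate}
\end{definition}

Condition (R3) says that ties occur exactly where the outcome changes, and (R4) says that a party gains its seats one at a time. By (R3), the set of vote distributions for which a given $x$ is selected is closed. Since there are finitely many $x$, it follows that
\begin{equation}\label{eq:near}
M(v')\subseteq M(v)\qquad\text{for all $v'$ sufficiently close to $v$.}
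\end{equation}

Strict divisor methods and the largest remainder method are regular. Conditions (R1), (R2), and (R4) follow directly from the definitions. For (R3), observe that the set of $v$ with $x\in M(v)$ is described by weak linear inequalities. If these hold strictly at some $y$, then $x$ is the unique outcome at $v+\varepsilon y$ for all $\varepsilon>0$. For the largest remainder method we can take $y=x$. For a strict divisor method we can take any $y$ with $d_{x_i}<y_i<d_{x_i+1}$, where $d_0=0$ and $d_{h+1}=\infty$.

\subsection{Approval-Based Multiwinner Rules}

Let $C$ be a finite set of at least $h$ candidates. A \emph{ballot} is a nonempty subset of $C$, and a \emph{committee} is a subset of size $h$. A \emph{profile} assigns a ballot to each member of a finite nonempty set of voters, whose names are natural numbers. A \emph{multiwinner rule} $\calR$ assigns a nonempty set $\calR(A)$ of winning committees to every profile $A$, for every $C$. It is \emph{anonymous} if the names of the voters do not matter, and \emph{neutral} if it commutes with permutations of $C$. We write $A+B$ for the union of two profiles with the same candidates and disjoint sets of voters.

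\begin{definition}[Consistency]
A multiwinner rule $\calR$ is \emph{consistent} if $\calR(A+B)=\calR(A)\cap\calR(B)$ whenever this intersection is nonempty.
\end{definition}

For weights $w_1,\ldots,w_h$, the rule \emph{$w$-Thiele} lets a voter with ballot $L$ give $w_1+\cdots+w_{|L\cap W|}$ points to committee $W$, and selects the committees with the most points. It is consistent because points add up across electorates.

A \emph{party-list profile} is given by pairwise disjoint ballots $C_1,\ldots,C_p$, called \emph{lists}, where $C_i$ is cast by $v_i\ge1$ voters. Some candidates may be on no list. The seats that a committee $W$ gives to party $i$ are the $|W\cap C_i|$ members it takes from $C_i$.

\begin{definition}[Extension]\label{def:extension}
The lists of a party-list profile are \emph{long enough} for a method $M$ if $|C_i|\ge x_i$ for all $i\in[p]$ and all $x\in M(v)$. A multiwinner rule $\calR$ \emph{extends} $M$ if, in every party-list profile whose lists are long enough, each winning committee $W$ satisfies $(|W\cap C_1|,\ldots,|W\cap C_p|)\in M(v)$.
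\end{definition}

An extension may break the ties of $M$, and it may fill the seats of a party with any of its candidates. \citet{BLS18} give every party exactly $h$ candidates, while \citet{LaSk21} allow lists of any length, as we do. We return to lists of length $h$ in Section~\ref{sec:full}.

\section{Apportionment Via Consistent Multiwinner Rules}
\label{sec:main}

In this section we first show that a consistent rule compares any two committees additively. We then use the method it extends to determine these comparisons.

\subsection{Comparing Two Committees}

We use Ramsey's theorem \citep{Rams30} in both of its forms. If the $n$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $n$-element subsets of one color. For a given number of colors, every sufficiently large finite set has such a subset of any prescribed finite size.

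The first lemma disposes of the names of the voters.

\begin{lemma}\label{lem:anonymous}
Fix $C$ and let $\calR$ be consistent. There is an anonymous consistent rule $\calR^*$ on $C$ such that, for every profile $A$, we have $\calR^*(A)=\calR(A')$ for some profile $A'$ obtained from $A$ by renaming the voters.
\end{lemma}

\begin{proof}
Fix a linear order of the ballots. For a multiset $A$ of $n$ ballots and a set $I$ of $n$ names, let $A^I$ be the profile that assigns the ballots, in increasing order, to the names, in increasing order. By Ramsey's theorem, there are infinite sets $\naturals\supseteq H_1\supseteq H_2\supseteq\cdots$ such that, for each of the finitely many multisets $A$ of $n$ ballots, $\calR(A^I)$ is the same for all $n$-element sets $I\subseteq H_n$. Let $\calR^*(A)$ be this common value.

Suppose that $A$ and $B$ have $n$ ballots in total, and take an $n$-element set $I\subseteq H_n$. Then $(A+B)^I=A^J+B^{I\setminus J}$ for a suitable $J\subseteq I$. On these three profiles $\calR$ takes the values $\calR^*(A+B)$, $\calR^*(A)$, and $\calR^*(B)$. Hence $\calR^*$ is consistent.
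\end{proof}

Every property of party-list profiles considered in this paper passes from $\calR$ to $\calR^*$, and every outcome of $\calR^*$ is an outcome of $\calR$. Once $C$ has been chosen, we may therefore assume that the rule is anonymous. We then regard profiles as vectors in $\rationals^\calB$, where $\calB$ is the set of ballots, and identify a ballot with its unit vector.

The next lemma is a form of the separation argument of \citet{Youn75}, which \citet{DoLe24} also apply to pairs of committees. Since we do not assume continuity, real values do not suffice; values in an ordered group were used for the same reason by \citet{Piva13}.

\begin{lemma}\label{lem:separate}
Let $\calR$ be anonymous and consistent, and let $W\ne W'$ be committees. There is a linear map $u$ from $\rationals^\calB$ to a totally ordered vector space over $\rationals$ such that $u(A)\ge0$ if $W\in\calR(A)$, and $u(A)\le0$ if $W'\in\calR(A)$. The inequality is strict if exactly one of the two committees wins.
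\end{lemma}

\begin{proof}
Let $K\subseteq\rationals^\calB$ be the convex cone generated by the profiles in which $W$ wins and the negatives of the profiles in which $W'$ wins. Suppose that $W\in\calR(A)$ and $-A\in K$. Clearing denominators gives
\[ \lambda A+B_1+\cdots+B_s=B'_1+\cdots+B'_{s'}, \]
where $\lambda\in\naturals$, $W$ wins in each $B_i$, and $W'$ wins in each $B'_i$. By consistency, $W'$ wins on the right-hand side, and all winners of the left-hand side belong to $\calR(A)$. Thus $W'\in\calR(A)$. Symmetrically, $W'\in\calR(A)$ and $A\in K$ imply $W\in\calR(A)$.

Let $u$ be the quotient map by the subspace $K\cap(-K)$. We have just shown that $u(A)\ne0$ if exactly one of $W,W'$ wins in $A$. The cone $u(K)$ contains no line. By Zorn's lemma it lies in a maximal convex cone containing no line, and such a cone is the set of nonnegative elements of a total order.
\end{proof}

We say that $u$ \emph{separates $W$ from $W'$}. Given an element $e>0$ of the ordered space, which we call the \emph{unit}, we define
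\[ \hat u(A)=\sup\{\rho\in\rationals:\rho e\le u(A)\}\in[-\infty,\infty]. \]
Then $u(A)\le u(B)$ implies $\hat u(A)\le\hat u(B)$, and $\hat u$ respects linear combinations with nonzero rational coefficients as long as $\infty-\infty$ does not occur. For a candidate $c$ we abbreviate $u(\{c\})$ to $u(c)$. Below we allow positive rational numbers of votes. They are understood to be scaled to integers, which changes neither the sign of $u$ nor the outcome of a regular method.

\subsection{Apportionment Methods with a Consistent Extension}

The divisors of a regular method will be read off from instances with one distinguished party and $h+1$ \emph{small} parties. For $V\ge0$, let $\tau(V)=(V,1,\ldots,1)\in\reals^{h+2}$, and let $X(V)=\{x_1:x\in M(\tau(V))\}$.

\begin{lemma}\label{lem:test}
Let $M$ be regular.
\begin{enumerate}
\item[(i)] For $v$ sufficiently close to $\tau(V)$, no small party gets more than one seat.
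\item[(ii)] There are numbers $0<d_1<\cdots<d_h$ with $X(d_a)=\{a-1,a\}$ for all $a\in[h]$.
\item[(iii)] For each $a\in[h-1]$, there is a $V>0$ with $X(V)=\{a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any $x\in M(\tau(V))$ some small party has no seat. By (R1), exchanging it with another small party gives another member of $M(\tau(V))$. Hence (i) follows from (R4) and \eqref{eq:near}.

By (R2) we have $X(0)=\{0\}$. By (R1), (R2), and \eqref{eq:near} applied to $(1,0,\ldots,0)$, we have $X(V)=\{h\}$ for large $V$. So for each $a\in[h]$ the closed set $\{V:\max X(V)\ge a\}$ has a least element $d_a>0$. Applying \eqref{eq:near} to values just below $d_a$ shows that $\min X(d_a)\le a-1$, and (R4) yields $X(d_a)=\{a-1,a\}$. The numbers $d_a$ are non-decreasing by definition and distinct by this equation, which proves~(ii). For (iii), take $V$ just below $d_{a+1}$.
\end{proof}

We can now prove the main result.

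\begin{theorem}\label{thm:main}
A regular apportionment method is extended by a consistent multiwinner rule if and only if it is a divisor method.
\end{theorem}

\begin{proof}
Suppose that $M$ is the divisor method based on $d$, and let $w_a=1/d_a$. By Theorem~1 of \citet{BLS18}, for positive integer votes, $M(v)$ consists of the seat distributions maximizing $\sum_iv_i(w_1+\cdots+w_{x_i})$. If the lists are long enough, then some committee attains this maximum, and committees with an unlisted member fall short of it. Hence $w$-Thiele extends $M$.

Conversely, let $M$ be regular and let $\calR$ be a consistent rule extending $M$. We show that $M$ is the divisor method based on the numbers $d_a$ of Lemma~\ref{lem:test}, which depend on $M$ only. Fix a number $p$ of parties and a set $C$ of $2h+p$ candidates. By Lemma~\ref{lem:anonymous}, we may assume that $\calR$ is anonymous.

Fix $S\subseteq C$ with $|S|=h+1$. For distinct $b,c\in S$, let $u_{bc}$ separate $S\setminus\{c\}$ from $S\setminus\{b\}$, where we choose $u_{cb}=-u_{bc}$. Thus, positive values of $u_{bc}$ favor $b$ over $c$.

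\paragraph{Step 1.}
We show that $e=\frac12(u_{bc}(b)-u_{bc}(c))$ is positive and that, with $e$ as the unit,
\begin{equation}\label{eq:third}
\hat u_{bc}(b)=1,\qquad \hat u_{bc}(c)=-1,\qquad \hat u_{bc}(O)=0,\qquad \hat u_{bc}(z)=0
\end{equation}
for all nonempty $O\subseteq S\setminus\{b,c\}$ and all $z\in C\setminus S$. In words, third parties have no say in the comparison of $b$ and $c$.

Fix such $O$ and $z$; they exist since $h\ge2$. Let $a=|O|\le h-1$, take $V$ with $X(V)=\{a\}$, and choose $Z\subseteq C\setminus S$ with $z\in Z$ and $|Z|=a$. Consider party-list profiles $A$ whose vote distribution is close to $\tau(V)$, where the first party has list $O$ and the small parties have the $h+1$ singletons of $(S\setminus O)\cup Z$ as their lists. We require that $b$ and $c$ receive the same number of votes, that the other members of $S\setminus O$ receive more, and that the members of $Z$ receive fewer.

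Move a small rational amount $\eta>0$ of votes from $c$ to $b$. By \eqref{eq:near}, Lemma~\ref{lem:test}(i), and (R2), method $M$ then gives $a$ seats to the first party and one seat to each of the $h-a$ largest small parties. The lists are long enough, so $S\setminus\{c\}$ is the unique winner. If the votes are moved from $b$ to $c$ instead, the unique winner is $S\setminus\{b\}$. Therefore,
\[ u_{bc}(A)+2\eta e>0>u_{bc}(A)-2\eta e \]
for all small $\eta$. It follows that $e>0$ and $\hat u_{bc}(A)=0$. Apart from the equality between $b$ and $c$, the votes in $A$ can be varied independently over small intervals. Hence these profiles span a subspace containing $O$, $\{z\}$, and $\{b\}+\{c\}$, and $\hat u_{bc}$ vanishes on it. Together with $\hat u_{bc}(\{b\}-\{c\})=2$, this proves \eqref{eq:third}.

The maps $u_{bc}$ and $u_{cb}$ have the same unit, so $\hat u_{cb}=-\hat u_{bc}$.

\paragraph{Step 2.}
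A non-neutral rule may attach different values to the members of a list. We show that the smallest of these values is nevertheless determined by $M$: for all $c\in S$ and all nonempty $L\subseteq S\setminus\{c\}$,
\begin{equation}\label{eq:min}
\min_{b\in L}\hat u_{bc}(L)=\frac1{d_{|L|}}.
\end{equation}
Let $a=|L|$ and choose $Z\subseteq C\setminus S$ with $|Z|=a$. By (R3) and Lemma~\ref{lem:test}(ii), arbitrarily close to $\tau(d_a)$ there are vote distributions $v$ with a unique outcome in which the first party gets $a$ seats, and others with a unique outcome in which it gets $a-1$ seats. By \eqref{eq:near}, we may take their entries to be positive, rational, and distinct.

Given such a $v$, form a party-list profile in which the first party has list $L$. The small parties receive singleton lists in decreasing order of their votes: first the $h-a$ members of $S\setminus(L\cup\{c\})$, then $c$, and then the members of $Z$. Let $v_c$ be the number of votes for $c$. The lists are long enough.

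If the first party gets $a$ seats, then the winner is $S\setminus\{c\}$, and \eqref{eq:third} gives $v_1\hat u_{bc}(L)\ge v_c$ for \emph{every} $b\in L$. If it gets $a-1$ seats, then $S\setminus\{b\}$ wins for \emph{some} $b\in L$, and for this $b$ we get $v_1\hat u_{bc}(L)\le v_c$. So the minimum in \eqref{eq:min} is at least $v_c/v_1$ in the first case and at most $v_c/v_1$ in the second. Letting $v$ tend to $\tau(d_a)$ proves \eqref{eq:min}.

\paragraph{Step 3.}
Let $v$ be a positive rational vote distribution for $p$ parties with $M(v)=\{x\}$, and let $i\ne j$ with $x_i>0$. We verify \eqref{eq:divisor}. Partition $S$ into a list $C_j$ of size $x_j+1$ and lists $C_\ell$ of size $x_\ell$ for the parties $\ell\ne j$ with $x_\ell>0$. Give each remaining party a singleton list outside $S$. In the resulting profile $A$ the lists are long enough, so $S\setminus\{c\}$ wins for some $c\in C_j$.

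By \eqref{eq:min}, we can choose $b\in C_i$ with $\hat u_{bc}(C_i)=1/d_{x_i}$. Since $c\in C_j\subseteq S\setminus\{b\}$, equation \eqref{eq:min} also gives $\hat u_{cb}(C_j)\ge1/d_{x_j+1}$. All other lists have value zero by \eqref{eq:third}. Therefore,
\[ 0\le\hat u_{bc}(A)=v_i\,\hat u_{bc}(C_i)-v_j\,\hat u_{cb}(C_j)\le\frac{v_i}{d_{x_i}}-\frac{v_j}{d_{x_j+1}}. \]

\paragraph{Step 4.}
Let $D$ be the strict divisor method based on $d$, and let $v$ be any vote distribution for $p$ parties. If $x\in M(v)$, then by (R3) and \eqref{eq:near}, $v$ is a limit of positive rational vectors at which $M$ selects only $x$. Step~3 shows that $x\in D(v)$. Thus $M(v)\subseteq D(v)$ for all $v$. If $x\in D(v)$, then $v$ is a limit of vectors $v'$ with $D(v')=\{x\}$, because $D$ is regular. At these vectors $M(v')=\{x\}$, so $x\in M(v)$ by (R3). Since $p$ was arbitrary, $M=D$.
\end{proof}

The following example shows that (R4) cannot be omitted from Theorem~\ref{thm:main}.

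\begin{example}
Let $h=3$ and $w=(1,\frac15,\frac14)$, and let $M$ maximize $\sum_iv_i(w_1+\cdots+w_{x_i})$. This method is extended by $w$-Thiele. It satisfies (R1) and (R2), and also (R3), because each $x$ is the unique outcome for $v=x$. It selects only $(3,0,0)$ for $v=(21,5,0)$ and only $(1,1,1)$ for $v=(21,5,5)$. By \eqref{eq:divisor}, a divisor method that selects $(3,0,0)$ in the first instance also selects it in the second.
\end{example}

\subsection{Lists of Full Length}
\label{sec:full}

Call a party-list profile \emph{full} if every list has exactly $h$ candidates; as before, there may be unlisted candidates. Agreement with $M$ on full profiles is a weaker requirement than Definition~\ref{def:extension}. It leads to the same conclusion under a mild condition on the choice of candidates within a party.

\begin{definition}
A multiwinner rule \emph{respects list rankings} if, for every $C$, each $h$-element set $L\subseteq C$ can be given a linear order such that the following holds in all full profiles. Whenever some committee with seat distribution $x$ wins, so does the committee consisting of the top $x_i$ candidates of each list $C_i$.
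\end{definition}

Every neutral rule respects list rankings. So does every rule that fills the seats of a party according to a fixed order of the candidates, such as HAVOC \citep{PaSc26}.

\begin{theorem}\label{thm:full}
Let $M$ be regular, and let $\calR$ be a consistent rule that respects list rankings. If in every full profile the seat distributions of all winning committees belong to $M(v)$, then $M$ is a divisor method.
\end{theorem}

\begin{proof}
We simulate short lists by adding candidates at the bottom of the ranking. Given $m\ge h$, take a large linearly ordered candidate set $(C,<)$, and color each $h$-element set by the permutation that relates its ranking to $<$. By Ramsey's theorem, there is a large set $H\subseteq C$ on which the color is constant. Within $H$, the top $a$ candidates of a list thus occupy a set $T_a\subseteq[h]$ of positions with respect to $<$ that does not depend on the list.

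Choose $C_0\subseteq H$ with $|C_0|=m$ such that each of the $m+1$ intervals into which $C_0$ cuts $H\setminus C_0$ has at least $hm$ elements. In each interval, reserve $h$ separate elements for each member of $C_0$. For a ballot $L\subseteq C_0$ with $|L|\le h$, add elements reserved for $\min L$ so as to obtain an $h$-element set $L^+$ in which $L$ occupies the positions $T_{|L|}$. For larger ballots, let $L^+=L$. Then $L^+\cap C_0=L$, and disjoint ballots remain disjoint.

For a profile $A$ over $C_0$, obtain $A^+$ by replacing each ballot $L$ with $L^+$, and define
\[ \calR_0(A)=\{W\in\calR(A^+):W\subseteq C_0\}. \]
This map is consistent, although it may take the value $\emptyset$. Let $A$ be a party-list profile whose lists are long enough and have at most $h$ members. Then $A^+$ is full, so every member of $\calR_0(A)$ has its seat distribution in $M(v)$. Moreover, $\calR_0(A)\ne\emptyset$, because $\calR$ respects list rankings and the top $x_i$ candidates of $C_i^+$ lie in $C_i$ for all $x\in M(v)$.

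Lemmas~\ref{lem:anonymous} and~\ref{lem:separate} do not use that winners exist, and the proof of Theorem~\ref{thm:main} evaluates the rule only on profiles of the kind just considered. Hence that proof applies to $\calR_0$, with $m=2h+p$.
\end{proof}

\subsection{The Largest Remainder Method and the D'Hondt Method}

Both corollaries below also hold under the hypotheses of Theorem~\ref{thm:full}. The first shows that Monroe's rule cannot be replaced by a consistent rule that induces the same method.

\begin{corollary}
No regular method that respects upper quota has a consistent extension. In particular, the largest remainder method has none.
\end{corollary}

\begin{proof}
A divisor method gives all $h\ge2$ seats to a party with $2d_h$ votes if all other parties have $d_1$ votes each. With enough other parties, the quota of the first is less than~$1$.
\end{proof}

Theorem~2 of \citet{BLS18} singles out the D'Hondt method among the methods induced by Thiele rules. We obtain a counterpart for arbitrary consistent rules. A method \emph{guarantees the Droop quota} if, for all $a\in[h]$, a party with $v_i>av_+/(h+1)$ always gets at least $a$ seats.

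\begin{corollary}\label{cor:dhondt}
Let $M$ be a regular method with a consistent extension.
\begin{enumerate}
\item[(i)] $M$ guarantees the Droop quota if and only if it is the D'Hondt method.
\item[(ii)] If $M$ respects lower quota, then it is a divisor method with $d_1=1$ and
\[ a-\frac1{\lfloor h/a\rfloor}<d_a<a+\frac a{h-a}\qquad\text{for all $a\in[h-1]$.} \]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $M$ is a divisor method, and we may scale so that $d_1=1$. Let one party have $d_a$ votes and let $h-a+1$ parties have one vote each. By \eqref{eq:divisor}, both $(a-1,1,\ldots,1)$ and $(a,1,\ldots,1,0)$ are selected. If $M$ guarantees the Droop quota, these two outcomes yield
\[ (h+1)d_a\le a(d_a+h-a+1)\qquad\text{and}\qquad h+1\le d_a+h-a+1, \]
so $d_a=a$. Conversely, if $x_i<a$ under the D'Hondt method, then $v_j\ge x_jv_i/a$ for all $j\ne i$, and thus
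\begin{equation}\label{eq:droop}
v_+\ge v_i+(h-a+1)\frac{v_i}a=(h+1)\frac{v_i}a.
\end{equation}
This proves (i).

If $M$ respects lower quota, the first of the two outcomes above yields $hd_a<a(d_a+h-a+1)$, which is the upper bound in (ii). For the lower bound, let $g=\lfloor h/a\rfloor$ parties have $d_a$ votes each and let $h-ga+1$ parties have one vote each. Then $(a,\ldots,a,1,\ldots,1,0)$ is selected, so $h<gd_a+h-ga+1$.
\end{proof}

In (ii), each $d_a$ is forced toward the D'Hondt divisor $a$ as $h$ grows. The instances in the proof are adapted from \citet{BLS18}, and \citet{LaSk21} derive bounds of this kind for rules that are based on scores.

\section{Lower Quota and Overrepresentation}
\label{sec:quota}

A non-neutral rule need not extend any regular method, since its seat numbers may depend on the names of the candidates. In this section we show that this freedom does not make quota attainable. For a study of upper quota in multiwinner elections, see \citet{BLM26}.

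\begin{definition}
Each of the following conditions is imposed on all party-list profiles and all winning committees $W$, where $x_i=|W\cap C_i|$. A multiwinner rule
\begin{itemize}
\item \emph{respects lower quota} if $x_i\ge\min(|C_i|,\lfloor q_i\rfloor)$ for all $i$;
\item is \emph{non-wasteful} if $W$ contains only listed candidates, provided that there are at least $h$ of them;
\item is \emph{concordant} if $v_i>v_j$ implies $x_i\ge\min(|C_i|,x_j)$.
\end{itemize}
\end{definition}

The first condition is the version of lower quota used by \citet{LaSk21}. The second holds for every Pareto efficient rule.

\begin{theorem}\label{thm:quota}
Let $h\ge3$ and $0<\varepsilon<1$, and let $\calR$ be a consistent, non-wasteful rule that respects lower quota. Then there is a party-list profile in which all quotas are at most $1$ and the unique winning committee gives $\lceil h/2\rceil-1$ seats to a party whose quota is less than $\varepsilon$. If $\calR$ is concordant, the same holds with $h-1$ seats.
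\end{theorem}

Since all quotas in this profile are at most $1$, there are committees that respect quota; the overrepresentation is not caused by a shortage of candidates. We need one more lemma.

\begin{lemma}\label{lem:sign}
Let $\calR$ be anonymous, consistent, and non-wasteful, and let $u$ separate $W$ from $W'$. Then $e=\max_{c\in W\cup W'}|u(c)|$ is positive. With $e$ as the unit, $\hat u(L)\ge0$ for every ballot $L\subseteq W$ and $\hat u(L)\le0$ for every ballot $L\subseteq W'$. In particular, $\hat u(L)=0$ if $L\subseteq W\cap W'$.
\end{lemma}

\begin{proof}
If the lists of a party-list profile partition $W$, then $W$ is the unique winner. Taking singleton lists shows that $e>0$. Giving $\lambda$ votes to $L$ and one vote to each singleton of $W\setminus L$ shows that $\lambda u(L)\ge-he$ for all $\lambda\in\naturals$, so $\hat u(L)\ge0$. The argument for $W'$ is symmetric.
\end{proof}

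\begin{proof}[Proof of Theorem~\ref{thm:quota}]
Let $s$ be the claimed number of seats and let $r=h-s$. Thus $r=\lfloor h/2\rfloor+1$ for the first claim and $r=1$ for the second. Set $t=8h^3+1$, choose an integer $y>t/\varepsilon$, and let $N=s(y+1)-t$, so that $N>s$. Take a sufficiently large candidate set $C$. By Lemma~\ref{lem:anonymous}, we may assume that $\calR$ is anonymous. We will let the rule choose $s$ winners among many independent candidates, and then turn these winners into a party.

\paragraph{Step 1.}
For a set $S$ of $h+1$ candidates, call $c\in S$ \emph{removable from $S$} if $S\setminus\{c\}$ wins in some profile whose lists are the singletons of $S$, each with one or two votes. We find disjoint sets $F,T\subseteq C$ with $|F|=r$ and $|T|=N$ such that
\begin{equation}\label{eq:removable}
\text{if $F\subseteq S\subseteq F\cup T$ and $|S|=h+1$, then every $c\in S\setminus F$ is removable from $S$.}
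\end{equation}
If $\calR$ is concordant, then giving one vote to $c$ and two votes to all others shows that every candidate is removable. So for the second claim, any $F$ and $T$ will do.

For the first claim, give one vote to each of two members of $S$ and two votes to each of the others. The latter have quota $1$ and are elected, so one of the former is removable. Hence at most one member of $S$ is not removable. Order $C$ linearly, and color $S$ by the position of this member in $S$, or by $0$ if there is none. By Ramsey's theorem, there is a set of $r+N$ candidates all of whose $(h+1)$-element subsets have the same color $\rho$. Reversing the order turns a position $\rho$ into $h+2-\rho$, so we may assume that $\rho\le\lfloor h/2\rfloor+1=r$. Let $F$ consist of the first $r$ of these candidates and $T$ of the rest. Then \eqref{eq:removable} holds.

\paragraph{Step 2.}
Let $A$ be the profile with $y$ votes for each singleton of $F$ and one vote for each singleton of $T$. It has $hy+s-t\le hy$ voters, so lower quota forces the election of $F$. Take a winner $W=F\cup P$, where $P\subseteq T$ and $|P|=s$.

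Obtain $B$ from $A$ by replacing the $s$ voters for the members of $P$ with $t$ voters who cast the ballot $P$. This is a party-list profile with $hy$ voters. The members of $F$ have quota $1$, the members of $T\setminus P$ have quota $1/y$, and $P$ has quota $t/y<\varepsilon$. It remains to prove that $\calR(B)=\{W\}$.

\paragraph{Step 3.}
For $z\in T\setminus P$, let $B_z$ be the profile with $4h$ votes for $P$, three votes for each singleton of $F$, and one vote for $\{z\}$. We claim that $W$ wins in $B_z$.

The quota of $P$ in $B_z$ is $4h^2/(4h+3r+1)\ge h^2/(h+r)\ge s$, so all of $P$ is elected. If $W$ does not win, then $W''=(W\setminus\{c\})\cup\{z\}$ wins for some $c\in F$. Separate $W$ from $W''$ by $u$, with the unit of Lemma~\ref{lem:sign}, and let $\alpha=\hat u(c)$ and $\beta=-\hat u(z)$. By that lemma, $\hat u$ vanishes on all ballots contained in $W\setminus\{c\}$, and $\alpha,\beta\ge0$. By the choice of the unit, $\max(\alpha,\beta)=1$. Since $z$ is removable from $W\cup\{z\}$, we have $\beta\le2\alpha$. Since $W''$ wins in $B_z$, we have $3\alpha\le\beta$. Hence $\alpha=\beta=0$, a contradiction.

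\paragraph{Step 4.}
Assume that some $W'\ne W$ wins in $B$. Then $F\subseteq W'\subseteq F\cup T$. Now let $u$ separate $W$ from $W'$, with the unit of Lemma~\ref{lem:sign}, and set
\[ \mu=-\sum_{z\in W'\setminus W}\hat u(z). \]
Each $b\in W\setminus W'$ is removable from $W'\cup\{b\}$, so Lemma~\ref{lem:sign} gives $0\le\hat u(b)\le2\mu$. If $\mu=0$, then $\hat u$ would vanish on all singletons of $W\cup W'$, contrary to the choice of the unit. Thus $\mu>0$. From $u(B)\le0\le u(A)$ we obtain
\[ t\,\hat u(P)\le\sum_{b\in P}\hat u(b)\le2h\mu. \]
On the other hand, Step~3 gives $u(B_z)\ge0$ for each $z\in W'\setminus W$. As $\hat u$ vanishes on the singletons of $F$, this means that $4h\,\hat u(P)\ge-\hat u(z)\ge0$. Summing over $z$ yields $4h^2\,\hat u(P)\ge\mu$. Together, the two estimates give $t\le8h^3$, a contradiction.
\end{proof}

The small party in Theorem~\ref{thm:quota} has upper quota $1$, which gives the following impossibility.

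\begin{corollary}\label{cor:quota}
For $h\ge5$, every consistent, non-wasteful rule that respects lower quota violates upper quota on a party-list profile in which all quotas are at most $1$. For concordant rules, this holds for $h\ge3$.
\end{corollary}

For concordant rules, the bound of Theorem~\ref{thm:quota} cannot be improved. The rule that shows this is a composite Thiele rule in the sense of \citet{BLM26}.

\begin{proposition}
There is a consistent, non-wasteful, concordant rule that respects lower quota and gives no party more than $h-1$ seats whenever there are at least two parties.
\end{proposition}

\begin{proof}
Use $w$-Thiele with $w=(1,\frac12,\ldots,\frac1{h-1},0)$, and among its winners keep those with the largest total number of approvals. Both objectives are additive, so the rule is consistent. It never elects an unlisted candidate while a listed one is left out, and this settles all claims for profiles with a single party.

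Suppose that there are at least two parties. A party with $h$ seats could pass one to another party and increase the score, so no party has more than $h-1$. If $v_i>v_j$ and $x_i<\min(|C_i|,x_j)$, then moving a seat from $j$ to $i$ increases the score, so the rule is concordant. Finally, suppose that $x_i<a=\min(|C_i|,\lfloor q_i\rfloor)$. Then all seats go to listed candidates, and $a\le h-1$. Optimality gives $v_j/x_j\ge v_i/a$ for all $j\ne i$ with $x_j>0$. Hence \eqref{eq:droop} holds, contradicting $q_i\ge a$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A party-list system that is based on a regular apportionment method can be opened to votes for individual candidates, in a consistent way, exactly if the method is a divisor method. In this sense the Thiele rules already induce everything that consistent rules can induce. Giving up neutrality helps with computation \citep{PaSc26}, but it yields no new regular methods, and it does not reconcile lower quota with upper quota for non-wasteful rules with at least five seats.

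Our results leave three questions open. First, for lists of full length we needed the rule to respect list rankings, and we do not know whether Theorem~\ref{thm:full} holds without this assumption. Second, we have not treated methods that fail (R3) or (R4), such as those that guarantee a seat to every party. Third, for rules that are not concordant, the optimal bound in Theorem~\ref{thm:quota} lies between $\lceil h/2\rceil-1$ and $h-1$, and we have not determined it. In particular, the cases $h=3$ and $h=4$ of Corollary~\ref{cor:quota} are open for such rules.

\end{document}
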